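# Generalized symmetries and conservation laws of the Bach and Fefferman–Graham equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all generalized symmetries of the Bach equation, of the equation given by the Fefferman–Graham obstruction tensor in each even dimension, and of their conformally invariant deformations by terms of higher degree in the curvature. In every signature and order, and on any open part of the jet space, each symmetry is the sum of an infinitesimal generalized diffeomorphism and a rescaling.

Then we show that the variational equations of this class have only topological conservation laws, and that two different equations of the class are never related by an invertible differential substitution. The main tool is the involutivity of characteristic varieties.

## 1. Introduction

Conformal geometry in each even dimension $n\ge4$ has a distinguished field equation, the vanishing of the obstruction tensor of [Fefferman, Graham, 85]. For $n=4$ this is the equation of [Bach, 21], which governs Weyl's conformal gravity. In all even dimensions it is the Euler–Lagrange equation of the total $Q$-curvature, see [Graham, Hirachi, 05]. From dimension six on, further conformal invariants can be added to the Lagrangian, and one obtains families of conformal gravity theories, see e.g. [Lü, Pang, Pope, 11].

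A generalized symmetry of a field equation is an infinitesimal deformation of its solutions which depends on finitely many derivatives of the solution. Such symmetries are typical of integrable systems, and they govern the local conservation laws. For the vacuum Einstein equation in dimension four, they were classified in [Anderson, Torre, 96]: only the generalized diffeomorphisms and the constant scalings occur. That proof rests on spinor coordinates on the jets of Ricci flat metrics, which are special to the equation and to the dimension.

On the conformal side, the linearized theory has been studied in [Boulanger, Henneaux, 01] and [Hobson, Barker, Lasenby, 26]. Conservation laws of degree at most $n-2$ are accessible by the general methods of [Barnich, Brandt, Henneaux, 95] and [Verbovetsky, 98]. To our knowledge, however, the symmetries and the conserved currents of the nonlinear equations have not been determined, even for the Bach equation. These equations have multiple characteristics and contain the very special conformally Einstein and self-dual solutions, so it is natural to ask whether they possess hidden symmetries.

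Our goal is to answer this question for all the equations above. We shall prove that each generalized symmetry has the form
$$\delta g=\mathcal L_Xg+\sigma g,$$
where the vector field $X$ and the function $\sigma$ depend on a finite jet of the metric (Theorem 4.4). The symmetry may depend explicitly on the coordinates, and it need only be defined on an open set of jets. Thus expressions with curvature invariants in their denominators are covered too. We then determine the local conservation laws in all degrees (Theorem 5.3) and the invertible differential substitutions between these equations (Theorem 6.2).

The proof does not solve the determining equations. The contact forms on the prolonged equation constitute a module over the total differential operators, and we show that its torsion submodule has the null cone as its characteristic variety. A symmetry acts on this submodule as one more derivation. The involutivity theorem of [Gabber, 81] then leaves two possibilities. Either the symmetry moves the null cone by an infinitesimal diffeomorphism, or the null geodesic flow preserves a hypersurface determined by a finite jet of the metric. The second possibility is excluded by a symbol computation.

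The integrability of characteristics goes back to [Guillemin, Quillen, Sternberg, 70]. The treatment of nonlinear systems through modules of differential forms is taken from [Malgrange, 00]. The characteristic variety of an equation joined with one of its symmetries has been considered, for a different purpose, in [Kruglikov, 11].

The paper is arranged as follows. We first fix the class of equations and collect the properties of their symbols. In the third section we study the torsion submodule and the null geodesic flow, and the fourth section contains the classification of the symmetries. The conservation laws are treated next. The last section deals with equivalences and examples.

## 2. The equations and their prolongations

**2.1. Tensors of Bach type.** Throughout, $n\ge4$ is even and the signature is fixed but arbitrary. A natural tensor means a linear combination of contractions of covariant derivatives of the curvature. We say that a natural tensor $E_{ab}$ is of *Bach type* if it is symmetric, trace-free and divergence-free, satisfies $E(\Omega^2g)=\Omega^{2-n}E(g)$, and has the form
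$$E_{ab}=\Delta^{n/2-2}(\Delta P_{ab}-\nabla_a\nabla_bP^c{}_c)+\text{terms at least quadratic in the curvature},\tag1$$
where $P$ is the Schouten tensor. Each term contains $n$ derivatives altogether, so the omitted terms have order at most $n-2$ in the metric. We call $E$ *variational* if it is an Euler–Lagrange expression.

The obstruction tensor is of Bach type and variational, see [Graham, Hirachi, 05, Theorems 2.1 and 1.1]. Both properties persist if we add to its Lagrangian a scalar conformal invariant of weight $-n$ which is at least cubic in the curvature.

We shall work over an open subset of $\mathbb R^n$ and write the metrics as $e^{2s}g$ with $|\det g|=1$. The equation $E=0$ involves only $g$, while $s$ is a free field. Indices are raised and lowered by $g$. We put $V=\mathbb R^n$ and write $W$ for the trace-free symmetric tensors.

**2.2. The symbols.** Let us consider $V$ and $W$ over any field $\Bbbk$ of characteristic zero, with a nondegenerate form $g$. Let $S=\Bbbk[\xi_1,\dots,\xi_n]$. There are the homomorphisms
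$$S\otimes V\xrightarrow{\ \kappa\ }S\otimes W\xrightarrow{\ e\ }S\otimes W\xrightarrow{\ \delta\ }S\otimes V,$$
where $\kappa(X)$ is the trace-free part of $\xi_{(a}X_{b)}$, $\delta(h)=h(\xi,\cdot)$ is the transpose of $\kappa$, and $e$ is the principal symbol of the linearization of (1).

The invariance of $E$ gives $e\kappa=0$. If $h\in W$ and $\delta(h)=0$ at some $\xi$, then the linearized Ricci tensor is a nonzero constant multiple of $|\xi|^2h$ and the linearized scalar curvature vanishes. Hence
$$e(h)=c\,|\xi|^nh\quad\text{whenever }\delta(h)=0,\tag2$$
with a constant $c\ne0$. For $|\xi|^2\neq0$ the map $\delta\kappa$ is invertible, so $e$ is $c|\xi|^n$ times the orthogonal projection onto $\ker\delta$. In particular, $e$ is symmetric and $\delta e=0$.

We define the graded module $M=\operatorname{coker}e$, with $W$ in degree zero. Let $N$ be the kernel of the induced map $\delta\colon M\to S\otimes V$.

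**Lemma.**

1. *The sequence $0\to S\otimes V\xrightarrow{\kappa}S\otimes W\xrightarrow{e}S\otimes W\to M\to0$ is exact.*
2. *Multiplication by any nonzero linear form is injective on $M$.*
3. *The cokernel of $\delta$ is finite dimensional. The module $N$ is nonzero, and each of its nonzero submodules has the cone $|\xi|^2=0$ as its support.*
4. *If multiplication by $\xi_1$ is injective on an $S$-module $M'$, then $\kappa\colon M'\otimes V\to M'\otimes W$ is injective.*

*Proof.* We may assume that $\Bbbk$ is algebraically closed. The tensor $\xi_{(a}X_{b)}$ has rank at most two, so it is never a nonzero multiple of $g$. Thus $\kappa$ is injective and $\delta$ is surjective at each $\xi\ne0$. This gives the first claim in (3). It also shows that every element of the kernel in (4) is annihilated by a power of the ideal $(\xi_1,\dots,\xi_n)$, which proves (4).

The cokernel of $\kappa$ has projective dimension at most one, so its associated primes have height at most one. Since it is locally free away from the origin, it is torsion free. Its submodule $\ker e/\operatorname{im}\kappa$ vanishes where $|\xi|^2\ne0$, hence it is zero. This proves (1).

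By (1), the associated primes of $M$ have height at most two. They are homogeneous and invariant under the connected group $SO(n)$. The only irreducible invariant cones are the whole space, the null cone and the origin, and the last one has codimension $n>2$. So the only possible associated primes are $(0)$ and $(|\xi|^2)$. This proves (2). Since $N$ vanishes where $|\xi|^2\neq0$, it also proves the claim on the submodules of $N$.

Finally, if $N=0$, then $M$ is locally free of rank $n$ away from the origin, so the kernel of $e$ at a null $\xi\ne0$ has dimension $n$. By (2) of the discussion above, this kernel contains $\ker\delta$, which has dimension $\frac12(n^2-n-2)>n$. This is a contradiction. ∎

The free field $s$ will contribute one free summand, so we write $\tilde M=M\oplus S$. Statement 2 of the Lemma holds for $\tilde M$ as well. Since $e$ has degree $n$, there are no relations in degree one, i.e.
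$$\tilde M_1=S_1\otimes\tilde M_0.\tag3$$

**2.3. The prolongations.** Let $J^j$ be the space of $j$-jets of the pairs $(g,s)$, and let $D_a$ be the total derivatives. We define $\mathcal E^j\subset J^j$ by the equations $D^\alpha E=0$, $|\alpha|\le j-n$. In particular, $\mathcal E^j=J^j$ for $j<n$. The next lemma is the usual consequence of the Bianchi identity.

**Lemma.** *For $j\geq1$, the projection $\mathcal E^j\to\mathcal E^{j-1}$ is an affine bundle modeled on the dual of $\tilde M_j$.*

*Proof.* Let $j\ge n$ and fix a point of $\mathcal E^{j-1}$. The equations with $|\alpha|=j-n$ are affine in the derivatives of order $j$. Their linear parts are given by $e$, so they have constant rank and the stated solution space.

The system is solvable if each linear combination of the equations with zero linear part vanishes identically. By Lemma 2.2(1), these combinations come from the image of $\kappa$. So, modulo the equations of lower order, they are combinations of the expressions $D^\beta(\nabla^aE_{ab})$, $|\beta|=j-n-1$. The latter are identically zero. ∎

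We write $\mathcal E^\infty$ for the inverse limit. By a *domain* $U\subset\mathcal E^\infty$ we mean the preimage of a nonempty open subset of some $\mathcal E^j$. The smooth functions and forms on $U$ are those pulled back from finite levels. The $D_a$ are commuting vector fields on $U$.

**2.4. Contact forms.** For a function $f$ on $U$ we put $d_Vf=df-D_af\,dx^a$. These forms span the module $\mathcal C$ of contact 1-forms. The ring $\mathcal D$ of differential operators in the total derivatives acts on $\mathcal C$ by Lie derivatives, and the $D_a$ commute with $d_V$.

Let $\theta^{ab}=d_Vg^{ab}$, and let $L$ be the linearization of $E$ with respect to $g^{ab}$. Then
$$\mathcal C=\mathcal C'\oplus\mathcal D\,d_Vs,$$
where $\mathcal C'$ is generated by the $\theta^{ab}$ with the relations $g_{ab}\theta^{ab}=0$ and $L\theta=0$. We filter $\mathcal C$ by the order: $\mathcal C_j$ is spanned by the forms $d_Vf$ with $f$ of order at most $j$. By Lemma 2.3,
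$$\operatorname{gr}\mathcal C=\tilde M,\qquad\operatorname{gr}\mathcal C'=M,$$
and $D_a$ induces the multiplication by $\xi_a$.

The infinitesimal diffeomorphisms act on $g^{ab}$ by the conformal Killing operator
$$K(X)^{ab}=X^cD_cg^{ab}-g^{cb}D_cX^a-g^{ac}D_cX^b+\tfrac2ng^{ab}D_cX^c,\tag4$$
with symbol $-2\kappa$. The invariance of $E$ and the identity $\nabla^aE_{ab}=0$ imply the operator identities
$$L\circ K=0,\qquad\operatorname{div}\circ L=0\qquad\text{on }\mathcal E^\infty.\tag5$$

## 3. The characteristic variety

**3.1. Formal coefficients.** We need the coefficients of our operators to form a field. So let us fix a point $z\in\mathcal E^\infty$. The Taylor series at $z$ of the smooth functions form an increasing union of formal power series rings. This is an integral domain, and we write $F$ for its field of fractions. The operations $D_a$ and $d_V$ preserve the vanishing to infinite order at $z$, so they extend to $F$.

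In this section, and in 4.1 and 4.2, the symbols $\mathcal D$ and $\mathcal C$ denote the above objects with coefficients in $F$, and dimensions are taken over $F$.

The ring $\mathcal D$ is Noetherian and $\operatorname{gr}\mathcal D$ is a polynomial ring over $F$. The *characteristic variety* of a finitely generated $\mathcal D$-module is the support of its graded module with respect to a good filtration. It does not depend on the filtration. If it has dimension $d$, then the dimensions of the terms of any good filtration grow like $j^d$.

**3.2. The torsion submodule.** Let $\mathcal T\subset\mathcal C$ be the set of all forms annihilated by some nonzero element of $\mathcal D$. We shall see that these are just the forms which vanish on the gauge directions. The description by torsion has the advantage that it does not refer to the gauge transformations.

**Proposition.** *The set $\mathcal T$ is a nonzero submodule, $\mathcal C/\mathcal T$ is torsion free, and $\dim(\mathcal T\cap\mathcal C_j)=O(j^{n-1})$. The characteristic variety of each nonzero submodule of $\mathcal T$ is the null cone.*

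*Proof.* We send $\theta^{ab}$ to the operator $X\mapsto K(X)^{ab}$, viewed as an element of $\mathcal D^n$. By (5), this defines a homomorphism $\gamma\colon\mathcal C'\to\mathcal D^n$. It raises the order by at most one and its symbol is $-2\delta$.

Consequently $\operatorname{gr}(\ker\gamma)\subset N$. By Lemma 2.2(3), we get $\dim(\ker\gamma\cap\mathcal C_j)=O(j^{n-1})$, and the nonzero submodules of $\ker\gamma$ have the null cone as their characteristic variety. Since $\dim\mathcal D_j$ grows like $j^n$, all elements of $\ker\gamma$ belong to $\mathcal T$. On the other hand, $\mathcal C/\ker\gamma$ embeds into $\mathcal D^{n+1}$. Thus $\mathcal T=\ker\gamma$ and the quotient is torsion free.

It remains to count dimensions:
$$\dim(\mathcal T\cap\mathcal C_j)\ \ge\ \dim\mathcal C'_j-n\dim\mathcal D_{j+1}\ \ge\ \sum_{i\le j}\dim N_i-\dim\operatorname{coker}\delta.$$
By Lemma 2.2(3), the right hand side tends to infinity. So $\mathcal T\ne0$. ∎

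**3.3. The null geodesic flow.** Let us write $\operatorname{gr}\mathcal D=F[k]$, where $k_a$ is the symbol of $D_a$. We keep the letter $\xi$ for the action on $\operatorname{gr}\mathcal C$, since both sets of variables will appear at once below. The commutator induces the Poisson bracket
$$\{f_1,f_2\}=\frac{\partial f_1}{\partial k_a}D_af_2-D_af_1\frac{\partial f_2}{\partial k_a},$$
where $D_a$ acts on the coefficients. We put
$$p=g^{ab}k_ak_b,\qquad H=\{p,\cdot\},\qquad A=F[k]/(p).$$
The quadric $p=0$ is singular only at the origin, so $A$ is a normal domain of dimension $n-1$. Since $Hp=0$, the derivation $H$ acts on $A$, raising the degrees by one. It is the generator of the null geodesic flow.

The next result says that this flow has no invariant hypersurface determined by a finite jet of the solution. Here we use that the null cone varies with the solution.

**3.4. Proposition.** *No prime ideal of height one in $A$ is invariant under $H$.*

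*Proof.* Assume there is such an ideal. Let $R$ be the localization of $F[k]$ at its preimage, and let $\Bbbk$ be the residue field of $R$. Since $R/(p)$ is a discrete valuation ring, the maximal ideal of the two-dimensional regular local ring $R$ is generated by $p$ and one more element $f$. The invariance means
$$Hf=af+bp,\qquad a,b\in R.\tag6$$
The image of the vector $k$ in $\Bbbk^n$ is nonzero, because the origin has codimension $n-1>1$ in the cone.

We extend $d_V$ to a derivation $R\to R\otimes_F\mathcal C$ by $d_Vk_a=0$. Let us write
$$\vartheta=d_Vp=\theta^{bc}k_bk_c,\qquad f^a=\partial f/\partial k_a.$$
Then
$$d_V(Hf)=H(d_Vf)+\frac{\partial\vartheta}{\partial k_a}D_af-f^aD_a\vartheta.$$
The ideal $(p,f)$ is invariant, so $H$ acts on $\Bbbk\otimes_F\mathcal C$. This action raises the order by at most one, and its symbol is the multiplication by the nonzero linear form $2k^a\xi_a$. Let $\nu$ be the image of $d_Vf$ in $\Bbbk\otimes_F\mathcal C$. Applying $d_V$ to (6), we obtain
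$$H\nu=a\nu+f^aD_a\vartheta+\text{a form of order zero}.\tag7$$

If $\nu$ has order $j\ge1$, then the left hand side of (7) has order exactly $j+1$, by Lemma 2.2(2). The right hand side has order at most $j$. Thus $\nu$ has order zero, and the first order part of (7) reads
$$2(k^a\xi_a)\,\nu=(f^a\xi_a)\,\vartheta.$$
By (3), this is an equality of two decomposable tensors. Moreover $\vartheta\ne0$, since the only relation of order zero among the $\theta^{bc}$ is the trace relation. Hence the vector $f^a$ is proportional to $2k^a=\partial p/\partial k_a$ over $\Bbbk$.

But in characteristic zero, the differentials of a regular system of parameters of $R$ are linearly independent over the residue field. This is a contradiction. ∎

**3.5. Corollary.** *If $u$ belongs to the field of fractions of $A$ and $Hu\in A$, then $u\in A$.*

*Proof.* Assume that $u$ has a pole along a prime of height one with local parameter $t$, i.e. $u=vt^{-m}$ with a unit $v$ and $m\ge1$. By 3.4, $Ht$ is a unit too. Therefore
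$$Hu=t^{-m}Hv-mv\,t^{-m-1}Ht$$
has a pole of order $m+1$, which is impossible. So $u$ has no poles, and $A$ is normal. ∎

## 4. The generalized symmetries

**4.1. The action on contact forms.** A *generalized symmetry* on a domain $U$ is a vector field $Z$ on $U$ which annihilates the coordinates $x^a$ and commutes with all $D_a$. Equivalently, it is given by an arbitrary function $Z(s)$ and a trace-free solution $h^{ab}=Z(g^{ab})$ of the equation $Lh=0$. This is the standard notion, with the total vector fields and the symmetries vanishing on all solutions factored out, cf. [Anderson, Torre, 96].

Let us fix $Z$, a point $z\in U$, and a number $r\ge1$ which bounds the orders of $h$ and $Z(s)$. We extend $\mathcal D$ by a new generator $T$ with the relations
$$[T,D_a]=0,\qquad[T,f]=Z(f)\quad\text{for }f\in F.$$
We denote the resulting ring by $\mathcal A$ and filter it by giving degree one to all $D_a$ and to $T$, *whatever the order of $Z$ may be*. Then $\operatorname{gr}\mathcal A=F[k,\tau]$, where $\tau$ is the symbol of $T$. The bracket from 3.3 extends to this ring, and so does $H=\{p,\cdot\}$, with
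$$H\tau=-Z(p)=-h(k,k).\tag8$$

The Lie derivative along $Z$ makes $\mathcal C$ into an $\mathcal A$-module, and $T\mathcal C_j\subset\mathcal C_{j+r}$.

**Lemma.** *$\mathcal T$ is an $\mathcal A$-submodule.*

*Proof.* Let $B\omega=0$ with $0\ne B\in\mathcal D$. Since $[T,B]\in\mathcal D$, we have $B(T\omega)=-[T,B]\omega\in\mathcal T$. By 3.2 the quotient $\mathcal C/\mathcal T$ is torsion free, so $T\omega\in\mathcal T$. ∎

We shall use the following result of [Gabber, 81]: *Let $\mathcal A$ be a positively filtered ring such that $\operatorname{gr}\mathcal A$ is a commutative Noetherian $\mathbb Q$-algebra. Then for each left ideal $\mathcal I\subset\mathcal A$, the radical of $\operatorname{gr}\mathcal I$ is closed under the Poisson bracket.*

**4.2. Proposition.** *There is $X\in F^n$ such that $K(X)$ is the Taylor series of $h$ at $z$.*

*Proof.* By 3.2 we can choose $0\ne\omega\in\mathcal T$, say of order $i$. Let $\mathcal I\subset\mathcal A$ be its annihilator and put $I=\operatorname{gr}\mathcal I$. The characteristic variety of $\mathcal D\omega$ is the null cone, so $I$ contains a power of $p$. Further, Lemma 4.1 gives
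$$\mathcal D_j\omega\subset\mathcal A_j\omega\subset\mathcal T\cap\mathcal C_{i+rj}.$$
By 3.2, the dimensions of both outer terms grow like $j^{n-1}$. Hence the ring $F[k,\tau]/I$ has Krull dimension $n-1$.

Let $\mathfrak q$ be a minimal prime over $I$ of this dimension. By Gabber's theorem, $\sqrt I$ is invariant under $H=\{p,\cdot\}$. The minimal primes over a radical ideal invariant under a derivation are invariant too. Since $p\in\mathfrak q$, we may view $\mathfrak q$ as an $H$-invariant prime in the $n$-dimensional domain $A[\tau]$, where it has height one.

The prime $\mathfrak q\cap A$ is invariant. If it were nonzero, then the prime ideal it generates in $A[\tau]$ would be the whole of $\mathfrak q$. So $\mathfrak q\cap A$ would have height one, which is excluded by 3.4. Thus $\mathfrak q\cap A=0$, and over the field of fractions of $A$ the ideal $\mathfrak q$ is generated by a monic polynomial
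$$f=\tau^m+u\tau^{m-1}+\cdots,\qquad m\ge1.$$
Now $Hf$ is a multiple of $f$, and by (8) its degree in $\tau$ is less than $m$. Therefore $Hf=0$, and the coefficient of $\tau^{m-1}$ yields
$$Hu=m\,h(k,k).$$

By 3.5, $u\in A$. Let us write its component of degree one as $-mX^ak_a$. Comparing the components of degree two and using (4), we obtain
$$h(k,k)=\{X^ak_a,p\}=K(X)(k,k)\qquad\text{in }A.$$
So the tensor $h-K(X)$ is a multiple of $g$. Since it is trace-free, it vanishes. ∎

**4.3. Smoothness of the vector field.** So far, $X$ is only a quotient of formal series. We shall now recover it from $h$ by operations with smooth coefficients. The application of $d_V$ to $h=K(X)$ gives
$$d_Vh=K(d_VX)+X^cD_c\theta+\text{a form of order zero}.\tag9$$
The leading terms of (9) are described by the maps
$$-2\kappa\colon\tilde M_j\otimes V\to\tilde M_{j+1}\otimes W,\qquad j\ge1,\tag{10}$$
$$(\tilde M_0\otimes V)\oplus V\to\tilde M_1\otimes W,\qquad(\Xi,X)\mapsto-2\kappa(\Xi)+(X^c\xi_c)\,\theta.\tag{11}$$

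The maps (10) are injective by Lemma 2.2, parts 2 and 4. The map (11) is injective as well. Indeed, by (3), an element of its kernel gives a linear map $\Xi\colon W\to V$ with $(X^c\xi_c)\,w=2\kappa(\Xi w)$ for all $w\in W$ and all $\xi$. Since $\dim W>n$, this forces $X=0$, and then $\Xi=0$.

**Lemma.** *At each point of $U$, the element $X$ from 4.2 is unique and $d_VX\in\mathcal C_{r-1}\otimes V$. Moreover, these elements are the Taylor series of one smooth map $X\colon U\to V$.*

*Proof.* If $d_VX$ had order $j\ge r$, then by (10) the right hand side of (9) would have order $j+1>r$. So its order is at most $r-1$. In particular, if $K(X)=0$, then $d_VX$ has order zero and the injectivity of (11) gives $X=0$. This proves the uniqueness.

Near a given point of $U$, let us choose a smooth splitting of the filtration of $\mathcal C_r$. Let us also choose smooth left inverses of the injective bundle maps (11) and (10), $j<r$. For $j=r-1,\dots,1$ we successively define smooth forms $\Xi_j$: we take the component of order $j+1$ of
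$$d_Vh-K(\Xi_{r-1}+\dots+\Xi_{j+1}),$$
apply the left inverse of (10), and lift the result to $\mathcal C_j\otimes V$. Finally, we apply the left inverse of (11) to the first order component of $d_Vh-K(\Xi_{r-1}+\dots+\Xi_1)$. We write $\tilde X$ for the $V$-component of the result. This is a smooth map on a neighborhood of the given point.

Now we pass to the Taylor series at any point of this neighborhood. By (9) and descending induction, $d_VX-(\Xi_{r-1}+\dots+\Xi_j)$ has order less than $j$. In the last step, the first order component is therefore the image of some pair $(\Xi,X)$ under (11). So $X$ is the Taylor series of $\tilde X$.

By the uniqueness, the local maps $\tilde X$ agree on overlaps. The bound on the order of $d_VX$ shows that the resulting map on $U$ factors through a finite level. ∎

The smooth tensor $h-K(X)$ has zero Taylor series at each point of $U$, so it vanishes. The component $Z(s)$ is arbitrary and contributes just a rescaling of the metric. Conversely, by (5), each $K(X)$ solves the linearized equation. We have proved:

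**4.4. Theorem.** *Let $n\ge4$ be even, let $E$ be a tensor of Bach type in any signature, and let $U\subset\mathcal E^\infty$ be any domain. The generalized symmetries of the equation $E=0$ on $U$ are exactly the variations of the metric $\hat g=e^{2s}g$ of the form*
$$Z(\hat g_{ab})=\hat\nabla_aX_b+\hat\nabla_bX_a+\sigma\hat g_{ab},$$
*where $X^a$ and $\sigma$ are smooth functions on $U$ and the index of $X$ is lowered by $\hat g$. Both $X$ and $\sigma$ are uniquely determined by $Z$.*

In view of the uniqueness, the same description holds over an arbitrary manifold.

## 5. The conservation laws

**5.1. Horizontal cohomology.** We return to smooth coefficients on a domain $U$. For a $\mathcal D$-module $\mathcal N$, let $\bar H^q(\mathcal N)$ be the cohomology of the complex of $\mathcal N$-valued forms in the $dx^a$, with the differential $dx^a\wedge D_a$. For the module of functions we write $\bar H^q(U)$.

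The elements of $\bar H^q(U)$ are the *local conservation laws* of degree $q$. These are the $q$-forms built from a finite jet of the metric which are closed on solutions, modulo those which are differentials of such forms on solutions. The usual conserved currents correspond to $q=n-1$. Each closed form on $U$ gives such a class by its horizontal part, and the classes obtained in this way are called *topological*.

We shall use the following result, see [Verbovetsky, 98, Section 2.3] and, for $\mathcal N$ the functions, [Tsujishita, 91]. *Let $P_0\to P_1\to P_2\to0$ be a formally exact complex of operators in the total derivatives, starting with the linearization of the equation. Let $\mathcal N$ be a tensor power of $\mathcal C$. Then $\bar H^{n-i}(\mathcal C\otimes\mathcal N)$ is the $i$th homology of the formally adjoint complex with coefficients in $\mathcal N$.*

In our case the complex is
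$$W\oplus\mathbb R\xrightarrow{\ (L,0)\ }W\xrightarrow{\ \operatorname{div}\ }V\to0.$$
It is formally exact by (5) and Lemma 2.2(1). The adjoint of $\operatorname{div}$ is a constant multiple of $K$. So we obtain
$$\begin{aligned}
\bar H^q(\mathcal C\otimes\mathcal N)&=0\qquad\text{for }q\le n-3,\\
\bar H^{n-2}(\mathcal C\otimes\mathcal N)&=\ker(K\colon\mathcal N\otimes V\to\mathcal N\otimes W),\\
\bar H^{n-1}(\mathcal C\otimes\mathcal N)&=\ker L^*/\operatorname{im}K.
\end{aligned}\tag{12}$$

**5.2. Lemma.** *We have $\bar H^q(\Lambda^m\mathcal C)=0$ for all $m\ge1$ and $q\le n-2$. If $E$ is variational, then also $\bar H^{n-1}(\mathcal C)=0$.*

*Proof.* The module $\Lambda^m\mathcal C$ is a direct summand of $\mathcal C\otimes\mathcal N$ with $\mathcal N=\mathcal C^{\otimes(m-1)}$. By (12), the first claim follows once $K$ is injective on $\mathcal N\otimes V$. For $m=1$ this is the uniqueness in 4.4.

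For $m\ge2$ we filter $\mathcal N$ by the total order. The fibers of its graded module are the tensor powers of $\tilde M$, and $\xi_1$ acts there by the sum of its actions on the factors. This action is injective, as one sees from the component of highest degree in the first factor. By Lemma 2.2(4), the symbol of $K$ is injective on each fiber, hence $K$ is injective.

If $E$ is variational, then $L^*=L$ on $\mathcal E^\infty$. Thus the elements of $\ker L^*$ are generalized symmetries, and by 4.4 they lie in the image of $K$. ∎

**5.3. Theorem.** *Let $E$ be a variational tensor of Bach type. For each domain $U$ and each $q\le n-1$, the horizontal part of forms defines an isomorphism*
$$H^q_{\mathrm{dR}}(U)\to\bar H^q(U).$$
*In particular, all local conservation laws of the equation $E=0$ are topological. For $q\le n-2$, the assumption that $E$ is variational can be omitted.*

*Proof.* The contact ideal is a subcomplex of the de Rham complex of $U$, and the quotient is the complex of horizontal forms. We filter the contact ideal by its powers, as in [Vinogradov, 84]. The filtration is finite in each degree, and the first term of its spectral sequence consists of the groups $\bar H^q(\Lambda^m\mathcal C)$, $m\ge1$, in total degree $m+q$.

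By 5.2, the cohomology of the contact ideal vanishes in all degrees up to $n-1$. In the variational case it vanishes in degree $n$ too. The long exact cohomology sequence gives the result. ∎

## 6. Equivalences and examples

**6.1. Differential substitutions.** Let $E$ and $E'$ be tensors of Bach type in the same dimension and signature, and let $U$ and $U'$ be domains in their prolongations. An *equivalence* is a bijection $\Phi\colon U\to U'$ which identifies the smooth functions and the contact forms. So we allow the new coordinates and the new metric to be arbitrary functions of a finite jet of the old metric, provided that the inverse is of the same kind.

For such finite transformations, Gabber's theorem is not needed, and 3.2 applies directly.

**6.2. Theorem.** *If there is an equivalence $\Phi\colon U\to U'$, then $E=E'$. Moreover, $\Phi$ acts on the conformal class by a generalized diffeomorphism: with $\varphi^a=\Phi^*x'^a$, there is a nowhere vanishing function $\lambda$ on $U$ such that*
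$$\Phi^*g'^{ab}=\lambda\,D_c\varphi^a\,D_d\varphi^b\,g^{cd}.\tag{13}$$

*Proof.* The distribution spanned by the $D_a$ is the annihilator of $\mathcal C$, so it is preserved by $\Phi$. Explicitly, the matrix $D_c\varphi^a$ is invertible and
$$D_c\circ\Phi^*=D_c\varphi^a\cdot\Phi^*\circ D'_a.$$
At corresponding points, $\Phi$ therefore identifies the fields $F$, the filtered rings $\mathcal D$, and the modules $\mathcal C$. So it identifies their torsion submodules and the characteristic varieties of the latter. By 3.2 these are the null cones. Hence the Taylor series of the two quadratic forms in (13) are proportional at each point, which proves (13).

The naturality and the conformal invariance of $E'$ are identities in the jets of the metric, the diffeomorphism and the conformal factor. Thus they apply with total derivatives as well. A negative $\lambda$ causes no problem, since $E'(-g)=\pm E'(g)$ by homogeneity. As $E'(g')$ vanishes on $U'$, we conclude from (13) that $E'(g)$ vanishes on $U$.

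Now the difference $E'-E$ has order at most $n-2$ and vanishes on the projection of $U$ to $J^{n-2}$. By 2.3, this projection is open. Since the difference is a universal polynomial expression in the inverse metric and the derivatives of the metric, it vanishes identically. ∎

**6.3. Examples.** (1) Let us take $U=\mathcal E^\infty$ over $\mathbb R^n$, with $E$ variational. By 2.3, $U$ has the homotopy type of the space of inner products of the given signature. In the Riemannian case this space is contractible. So there is no nontrivial local conservation law in any degree $0<q<n$.

(2) In the Lorentzian case, the same space has the homotopy type of $\mathbb RP^{n-1}$, which is orientable since $n$ is even. Hence there is exactly one conserved current, up to multiples and trivial currents, and there are no conservation laws of degree $0<q<n-1$. This current is conserved for all metrics, and it gives the kink number of [Finkelstein, Misner, 59]. For $n=4$, this is the complete list of the local conservation laws of Weyl gravity.

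(3) In dimension six, we can add to the Lagrangian of the obstruction tensor any combination of the two cubic contractions of the Weyl tensor. By 6.2, two of the resulting field equations are related by an invertible local redefinition of the metric only if they coincide, even if the redefinition is required only on an open set of jets.

**6.4. Remark.** The nonlinearity enters through Proposition 3.4. For the equation linearized at the flat metric, the $k_a$ are first integrals of $H$, and correspondingly all differential operators with constant coefficients act as symmetries. Theorem 4.4 shows that no deformation of these higher symmetries survives in the full equation, apart from the gauge transformations.

Our results concern local symmetries on open sets of jets. They make no statement about nonlocal symmetries, nor about special classes of solutions, such as the self-dual metrics or the metrics with Killing vectors.
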